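\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ulambda}{{\boldsymbol{\lambda}}}
\newcommand{\umu}{{\boldsymbol{\mu}}}
\newcommand{\uempty}{{\boldsymbol{\emptyset}}}
\newcommand{\bs}{{\mathbf{s}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\mathord{\langle}}
\newcommand{\cl}{\mathord{\rangle}}
\newcommand{\br}{\mathord{|}}
\newcommand{\bu}{\mathord{\bullet}}
\newcommand{\ci}{\mathord{\circ}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uglov bipartitions and bracket diagrams]{Crystal graphs of level two,
Uglov bipartitions and bracket diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Jacon's description of the crystal isomorphism between
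the Uglov bipartitions of charges $(s_0,s_1)$ and $(s_0,s_1+e)$. A bipartition
and its image are two readings of one word of brackets, and the arrows of both
crystals act on this word by the same four substitutions. Nothing is used
beyond the definition of a good node.
\end{abstract}

\maketitle

\section{Introduction}

Let $e\geq 2$, let $\bs=(s_0,s_1)\in\Z^2$ and let $q\in\mathbb{C}$ be a
primitive $e$-th root of unity. Consider the Iwahori--Hecke algebra of type
$B_n$ with parameters $Q=-q^{s_0-s_1}$ and $q$. By Ariki's theorem \cite{Ar},
its simple modules are indexed by the vertices of depth $n$ in the crystal of
the irreducible $\mathcal{U}_v(\widehat{\mathfrak{sl}}_e)$-module of highest
weight $\Lambda_{s_0}+\Lambda_{s_1}$. This crystal depends only on the classes
of $s_0$ and $s_1$ modulo $e$, but the set $\Phi_{e,n}^{\bs}$ of Uglov
bipartitions which labels these vertices depends on the integers themselves.
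The different labellings occur as canonical basic sets \cite{GJ}, so one wants
to pass from one to another.

In \cite{J}, Jacon reduced this problem to the computation of the bijection
$$\Psi_{(s_0,s_1)}^{(s_0,s_1+e)}:\Phi_{e,n}^{(s_0,s_1)}\to
\Phi_{e,n}^{(s_0,s_1+e)},\qquad s_0\leq s_1.$$
His main theorem states that this bijection exchanges the pairs of the symbol,
in the sense of Leclerc and Miyachi \cite{LM}. The proof follows the normal
nodes through the exchange, in six cases and an exceptional configuration, with
a similar analysis for addable nodes. Jacon and Lecouvey \cite{JL} later gave a
more conceptual proof, valid in any level. They embed the affine crystal in a
crystal of type $A_\infty$ and apply the rule of Nakayashiki and Yamada
\cite{NY} for the combinatorial $R$-matrix. The compatibility of the exchange
with the crystal operators is then supplied by that rule.

Our purpose is to prove the theorem directly, this compatibility included. We
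record a bipartition and its image in a single word, which is a cup diagram in
the sense of Brundan and Stroppel \cite{BS1}. There are two things to see:
\begin{itemize}
\item an arrow of either crystal changes two adjacent letters of the word, in
the same way for both crystals;
\item the pairs of the symbol are the matching brackets of the word.
\end{itemize}
Each takes a few lines, and no result of \cite{J}, \cite{JL} or \cite{NY} is
needed.

Section 2 contains the definitions. The two facts above are established in
Section 3, and the theorem is deduced in Section 4. The last section compares
the argument with earlier ones and says which ideas are borrowed.

\section{Crystal graphs and symbols in level $2$}

\subsection{Crystal graphs}\label{crystal}
Let $\ulambda=(\lambda^{(0)},\lambda^{(1)})$ be a bipartition. The node
$(a,b,c)$, in row $a$ and column $b$ of component $c$, has \emph{content}
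$b-a+s_c$. It is an \emph{$i$-node} if its content is congruent to $i$ modulo
$e$. List the addable and removable $i$-nodes of $\ulambda$ by increasing
content, putting component $1$ before component $0$ in case of a tie. Writing
$A$ for addable and $R$ for removable, we obtain the \emph{$i$-word} of
$\ulambda$ for $\bs$.

A word in $A$ and $R$ is \emph{reduced} by deleting factors $RA$ until none is
left. The surviving letters do not depend on the order of the deletions. The
last surviving $A$ of the $i$-word, if there is one, is the \emph{good addable}
$i$-node. The crystal graph $G_{\bs}$ of the Fock space \cite{JMMO,FLOTW,U} has
the bipartitions as vertices, and an arrow
$\ulambda\xrightarrow{\,i\,}\ulambda^+$ when $\ulambda^+$ is obtained by adding
this node to $\ulambda$.

In \cite{J} one asks instead that the new node be the first surviving $R$ of
$\ulambda^+$. This is the same condition. Indeed, adding an $i$-node changes
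the $i$-word from $uAv$ to $uRv$, and both conditions say that no $R$ survives
in $u$ and no $A$ survives in $v$.

\begin{defn}
The set $\Phi_{e,n}^{\bs}$ of \emph{Uglov bipartitions} consists of the ends of
the paths of length $n$ in $G_{\bs}$ which start at
$\uempty=(\emptyset,\emptyset)$. For $\bs'=(s_0,s_1+e)$, the map
$\Psi_{\bs}^{\bs'}$ sends the end of such a path to the end of the path in
$G_{\bs'}$ which starts at $\uempty$ and has the same sequence of labels.
\end{defn}

From now on $s_0\leq s_1$ and $\bs'=(s_0,s_1+e)$. \emph{Contents and symbols
are always computed with $\bs$}, even for vertices of $G_{\bs'}$.

\subsection{Symbols}
The \emph{symbol} of $\ulambda$ consists of the two \emph{rows}
$$\beta^{(c)}(\ulambda)=\{\lambda^{(c)}_a-a+s_c\ |\ a\geq 1\}\subset\Z,
\qquad c=0,1.$$
We write $\beta^{(c)}$ when $\ulambda$ is understood. The nodes of content $j$
are read from the rows as follows:
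\begin{equation}\label{nodes}
\begin{aligned}
\lambda^{(c)}\text{ has an addable one}
 &\iff j-1\in\beta^{(c)}\text{ and }j\notin\beta^{(c)},\\
\lambda^{(c)}\text{ has a removable one}
 &\iff j-1\notin\beta^{(c)}\text{ and }j\in\beta^{(c)}.
\end{aligned}
\end{equation}
Adding the node replaces $j-1$ by $j$ in $\beta^{(c)}$.

Choose $m$ such that both rows contain all $x\leq -m$, and put $\theta(x)=x$
for these $x$. Then take the other elements $x$ of $\beta^{(0)}$ in increasing
order, and let $\theta(x)$ be the largest element of $\beta^{(1)}$ which is at
most $x$ and has not yet been used as a value of $\theta$.

\begin{defn}[\cite{J}]
Suppose that $\theta(x)$ exists at every step. Then $\Upsilon_{\bs}(\ulambda)$
is the bipartition whose symbol is obtained by exchanging each
$x\in\beta^{(0)}$ with $\theta(x)$. Its rows $0$ and $1$ are respectively
$$\theta(\beta^{(0)})\qquad\text{and}\qquad
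\beta^{(0)}\cup\bigl(\beta^{(1)}\setminus\theta(\beta^{(0)})\bigr).$$
\end{defn}

The finite symbols of \cite{J} are recovered by discarding the entries smaller
than $-m$ and adding $m$ to the others.

\section{Bracket diagrams}

\subsection{The two orders}
For $j\in\Z$, let $W_j(\ulambda)$ be the word of the addable and removable
nodes of $\ulambda$ of content $j$, with component $1$ read first. Let
$W'_j(\ulambda)$ be the word of the same nodes with component $0$ read first.
These \emph{blocks} have length at most two. The $i$-words for $\bs$ and for
$\bs'$ are respectively
\begin{equation}\label{blocks}
\cdots W_{i-e}\,W_i\,W_{i+e}\cdots\qquad\text{and}\qquad
\cdots W'_{i-e}\,W'_i\,W'_{i+e}\cdots.
\end{equation}
The first formula is the definition. For the second, note that raising $s_1$ by
$e$ moves a node of content $j$ in component $1$ after the nodes of content $j$
in component $0$. By the rule for ties, it stays before those of content $j+e$.

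\subsection{One diagram for two bipartitions}

\begin{defn}\label{diagram}
A \emph{diagram} is a word $w=(w_j)_{j\in\Z}$ in the five letters
$\bu$, $\ci$, $\op$, $\cl$, $\br$, with $w_j=\bu$ for $j\ll0$ and $w_j=\ci$ for
$j\gg0$, such that the brackets are balanced and no bar $\br$ lies between two
matching brackets. It \emph{encodes} the pair of bipartitions $(\ulambda,\umu)$
if each row below is the set of positions of the letters listed beside it:
$$\begin{array}{l|ll|ll}
\text{first row} & \beta^{(1)}(\ulambda): & \bu\ \ \op\ \ \br
                 & \beta^{(0)}(\umu):     & \bu\ \ \op\\[2pt]
\text{second row}& \beta^{(0)}(\ulambda): & \bu\ \ \cl
                 & \beta^{(1)}(\umu):     & \bu\ \ \cl\ \ \br
\end{array}$$
\end{defn}

Here ``first'' and ``second'' refer to the order in which the rows are read in
$W_j(\ulambda)$ and in $W'_j(\umu)$. The two readings of $w$ thus differ only
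in the row that receives the bars.

\begin{prop}\label{local}
Let $w$ encode $(\ulambda,\umu)$ and let $j\in\Z$. Then $W_j(\ulambda)$ and
$W'_j(\umu)$ reduce to the same word. If this word contains an $A$, add to each
of $\ulambda$ and $\umu$ the node given by the last $A$. The resulting pair is
again encoded by a diagram.
\end{prop}

\begin{proof}
Let $z$ stand for any of $\op$, $\cl$, $\br$, that is, for a letter lying in
exactly one row. By \eqref{nodes}, the following table holds for both
$\ulambda$ and $\umu$, since it does not matter which row contains $z$.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c|c|c}
w_{j-1}w_j & z\,\ci & \bu\,z & \bu\,\ci & \op\;\cl
           & \ci\,z\ \text{ or }\ z\,\bu & \ci\,\bu\\ \hline
\text{block} & A & A & AA & AR & R & RR\\ \hline
\text{after adding the last }A & \ci\,z & z\,\bu & \op\;\cl & \ci\,\bu & &
\end{array}$$
Any other factor is $\bu\,\bu$, $\ci\,\ci$ or of the form $zz'$. Its block is
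empty or $RA$, unless $j-1$ lies only in the first row and $j$ only in the
second. Apart from $\op\;\cl$, this would require the factor $\br\;\cl$ (for
$\ulambda$) or $\op\;\br$ (for $\umu$), and a diagram contains neither. So in
all other cases both blocks reduce to the empty word.

Each of the four substitutions either moves a letter past $\bu$ or $\ci$, or
creates or deletes two adjacent matching brackets. The result is therefore a
diagram.
\end{proof}

\begin{prop}\label{read}
If a diagram $w$ encodes $(\ulambda,\umu)$, then $\Upsilon_{\bs}(\ulambda)$ is
defined and equals $\umu$.
\end{prop}

\begin{proof}
Write $\beta^{(c)}=\beta^{(c)}(\ulambda)$. We show by induction on
$x\in\beta^{(0)}$ that $\theta(x)=x$ if $w_x=\bu$, and that $\theta(x)$ is the
position $y$ of the matching bracket if $w_x=\cl$.

In the first case $x\in\beta^{(1)}$, and $x$ is unused because the earlier
values of $\theta$ are smaller. In the second case $x\notin\beta^{(1)}$, while
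$y\in\beta^{(1)}$ is unused. There is no bar between $y$ and $x$. So every
element of $\beta^{(1)}$ strictly between them carries a $\bu$ or a bracket
closed before $x$, and has been used. Thus $\theta(x)=y$.

Hence $\theta(\beta^{(0)})$ is the set of positions of $\bu$ and $\op$, and
$\beta^{(0)}\cup(\beta^{(1)}\setminus\theta(\beta^{(0)}))$ is the set of
positions of $\bu$, $\cl$ and $\br$. These are the rows of $\umu$.
\end{proof}

\section{Description of the map $\Psi_{(s_0,s_1)}^{(s_0,s_1+e)}$}

\subsection{Main result}
The following is the main theorem of \cite{J}.

\begin{thm}[Jacon]\label{main}
Let $e\geq2$, $n\geq0$ and $s_0\leq s_1$. Then $\Upsilon_{(s_0,s_1)}$ is
defined on all of $\Phi_{e,n}^{(s_0,s_1)}$, and on this set
$$\Psi_{(s_0,s_1)}^{(s_0,s_1+e)}=\Upsilon_{(s_0,s_1)}.$$
\end{thm}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{read}, it is enough to show that two paths from $\uempty$
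with the same labels, in $G_{\bs}$ and in $G_{\bs'}$, end at a pair encoded by
a diagram. We use induction on their length. The pair $(\uempty,\uempty)$ is
encoded by
$$\cdots\ \bu\ \bu\ \br\ \cdots\ \br\ \ci\ \ci\ \cdots,$$
with bars at the positions $s_0\leq j<s_1$.

Suppose that $(\ulambda,\umu)$ is encoded by a diagram, and fix $i$. Reduce the
$i$-word of $\ulambda$ for $\bs$ and that of $\umu$ for $\bs'$, starting inside
the blocks \eqref{blocks}. After this first stage the two words agree block by
block, by Proposition \ref{local}. So $\ulambda$ has a good addable $i$-node if
and only if $\umu$ has one, and these nodes lie in blocks with the same index
$j$. Each is the last $A$ of its reduced block, because an $A$ which
immediately follows a surviving $A$ also survives. By Proposition \ref{local},
adding these nodes gives a pair encoded by a diagram. \qed

\subsection{Example}
Take $e=3$ and $\bs=(0,1)$, so that $\bs'=(0,4)$. The labels $0,1,2,2$ give the
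following diagrams and bipartitions.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc|c|c}
i & w_{-2} & w_{-1} & w_0 & w_1 & w_2 & \ulambda & \umu\\ \hline
  & \bu & \bu & \br & \ci & \ci & (\emptyset,\emptyset) & (\emptyset,\emptyset)\\
0 & \bu & \br & \bu & \ci & \ci & ((1),\emptyset) & ((1),\emptyset)\\
1 & \bu & \br & \op & \cl & \ci & ((2),\emptyset) & ((1),(1))\\
2 & \bu & \br & \op & \ci & \cl & ((3),\emptyset) & ((1),(2))\\
2 & \br & \bu & \op & \ci & \cl & ((3,1),\emptyset) & ((1,1),(2))
\end{array}$$
In the last line, $\ulambda$ has rows $\beta^{(0)}=\{\dots,-4,-3,-1,2\}$ and
$\beta^{(1)}=\{\dots,-2,-1,0\}$. The only entry moved by $\theta$ is $2$, with
$\theta(2)=0$, as the brackets indicate. Exchanging $2$ and $0$ gives the
symbol of $((1,1),(2))$.

\section{Relation with earlier proofs}

The shortest earlier route to Theorem \ref{main} that we know is that of Jacon
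and Lecouvey \cite{JL}. It has four ingredients: an embedding of the affine
crystal in a crystal of type $A_\infty$, the truncation of infinite columns to
finite ones, the $R$-matrix rule \cite[Prop.~3.21]{NY}, and a cyclic shift of
the charge. The third ingredient can also be reached through the two commuting
crystal structures on binary matrices of Danilov--Koshevoy \cite{DK} and van
Leeuwen \cite{vL}. One then identifies the $R$-matrix with a reflection in the
second structure, as Gerber and Lecouvey do in \cite[\S2]{GL} by means of the
jeu de taquin. These works cover all levels, whereas we treat level two only.

In the proof above, the table of Proposition \ref{local} replaces the
$R$-matrix rule and its proof, and \eqref{blocks} is all that is needed to pass
to affine type. The existence of $\theta$, which in \cite{J} is deduced from
the description of FLOTW bipartitions in \cite{FLOTW}, comes out of the same
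induction.

The individual ideas have precedents. The pairing $\theta$ is due to Leclerc
and Miyachi \cite{LM}. Our diagrams are the cup diagrams of \cite{BS1}, with
brackets for cups and bars for rays, and the four substitutions are the local
moves which describe the level two crystal in finite type $A$ in \cite{BS3}.
Proposition \ref{local} is a form of the commutation in \cite{DK,vL} for
matrices with two rows. Cutting the $i$-word into blocks of constant content is
the idea behind the comparison of affine and $A_\infty$ crystals in \cite{JL}
and \cite[\S4]{Ge}. What we add is the observation that both affine crystals
can be followed on one diagram. This removes the need to compare the pairings
of a symbol before and after a node is added.

\begin{rem}
The same table gives an isomorphism between the whole graphs $G_{\bs}$ and
$G_{\bs'}$, a result known from \cite{JL,Ge}. Put $d=s_1-s_0$ and let
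$\ulambda$ be any bipartition. Write $\bu$, $\op$, $\cl$ or $\ci$ at a position
according as it lies in both rows, the first only, the second only or neither.
Then turn the unmatched brackets into bars. This gives a diagram with $2k+d$
bars for some $k\geq0$, of which the leftmost $k$ lie in the second row and the
others in the first.

Define $\umu$ from the same diagram by putting the leftmost $k+d$ bars in the
second row and the others in the first. The diagram is recovered from $\umu$ in
the same way, so $\ulambda\mapsto\umu$ is a bijection. In neither reading does
a bar of the first row precede a bar of the second. Hence the one new factor
that could give the block $AR$ never occurs, and the proofs of Proposition
\ref{local} and of the induction step apply unchanged.
\end{rem}

\end{document}
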